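\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\HH}{\mathbf{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{On 4-coloring of planar near-Eulerian-triangulations with few precolored vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Moore, Seifrtov\'a and \v{S}\'amal conjectured that one can decide in polynomial time whether a precoloring of the outer face of a planar near-Eulerian-triangulation extends to a 4-coloring, provided that this face has bounded length. We prove this conjecture in a stronger form. The outer face can have any length, a bounded number of precolored vertices can be placed anywhere in the graph, and the degree of the polynomial does not depend on their number.
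\end{abstract}

By the Four Color Theorem~\cite{AH,AHK}, there is nothing to decide about 4-colorability of a planar graph. This changes as soon as a few vertices come with prescribed colors. We do not know of a polynomial-time algorithm even if just the four vertices of one face are precolored~\cite[Problem 1]{DL}. Questions of this kind stand in the way of testing 4-colorability on a fixed surface, since cutting the surface along short cycles produces precolored faces.

The standard non-4-colorable graphs on surfaces~\cite{Fisk78,HRS,Mohar} are triangulations in which almost all degrees are even. Dvo\v{r}\'ak, Moore, Seifrtov\'a and \v{S}\'amal~\cite{DMSS} proposed that such graphs could play the role that near-quadrangulations have in 3-coloring of triangle-free graphs~\cite{DKT}, and they singled out the following basic case. A \emph{planar near-Eulerian-triangulation} is a plane graph whose internal faces are triangles and whose vertices not incident with the outer face have even degrees.

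\begin{conjecture}[{\cite[Conjecture 3]{DMSS}}]\label{conj-main}
For every $\ell$, it can be decided in polynomial time whether a precoloring of the outer face of a planar near-Eulerian-triangulation, with the outer face of length at most $\ell$, extends to a 4-coloring.
\end{conjecture}

They gave linear-time algorithms for $\ell\le 5$, and for the case that all vertices of the outer cycle have odd degree and the precoloring uses only three colors. In both cases, the problem can be turned into one about 3-colorings of a bipartite graph. We prove the conjecture in full, with no assumption on the position of the precolored vertices.

\begin{theorem}\label{thm-main}
There exists a constant $\gamma$ such that for every $k$, the following problem can be solved in time $O(|V(G)|^\gamma)$: Given a planar near-Eulerian-triangulation $G$ and a precoloring $\varphi$ of a set $X$ of at most $k$ of its vertices, decide whether $\varphi$ extends to a 4-coloring of $G$.
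\end{theorem}

The algorithm uses a constant depending on $k$, for which our proof gives no explicit bound. By trying all colorings of the ends of the additional edges, we also obtain a result on non-planar graphs.

\begin{corollary}
For every $k$, given a planar near-Eulerian-triangulation $G$ and a set $E$ of at most $k$ pairs of its vertices, it can be decided in time $O(|V(G)|^\gamma)$ whether $G+E$ is 4-colorable.
\end{corollary}

Our Kempe chain argument resembles the way Dvo\v{r}\'ak, Lidick\'y and Mohar~\cite[Section 4 and Appendix]{DLM} treat reducibility in the presence of precolored vertices. They make a hole in the graph, record how the Kempe chains for two complementary pairs of colors meet the hole and the precolored vertices, and use the fact that this record alone determines which recolorings are available. They do so for one fixed hole at a time. We consider holes of all sizes at once, and observe that suitably enriched records are well-quasi-ordered. Hence, Kempe changes can make the boundary of any hole imitate one of finitely many model boundaries. This allows us to grow a hole while keeping the coloring of its boundary simple, and eventually to color the middle of a large grid using only three colors.

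Several ingredients are borrowed. We view 4-colorings as homomorphisms to the triangular grid as in~\cite{DMSS}, where the importance of vertices of degree at least six not enclosed by short cycles was also anticipated. Our active darts are a variant of the nonsingular edges of Fisk~\cite{Fisk77}. Changing a 3-coloring gradually, one color class at a time, is the method used to color locally planar Eulerian triangulations~\cite{HRS,BKLS}. The outline of the algorithm follows the irrelevant vertex technique of Robertson and Seymour~\cite{RS}.

Section~\ref{sec-hom} restates the problem in terms of homomorphisms, and Section~\ref{sec-kempe} contains the Kempe chain argument. In Section~\ref{sec-flat}, we show how to recolor a large grid, and in Section~\ref{sec-alg} we derive Theorem~\ref{thm-main}. Section~\ref{sec-surf} explains what is missing for other surfaces.

\section{Reduction to homomorphisms}\label{sec-hom}

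From now on, a \emph{triangulation} is a loopless graph drawn on the sphere so that every face is bounded by a triangle. Parallel edges are allowed, and they form cycles of length two. A triangulation is 3-colorable if and only if all its degrees are even~\cite{Heawood}. Following~\cite{DMSS}, we say that it is \emph{hued} if it comes with a proper coloring $\psi$ by the elements of $\ZZ_3$, called \emph{hues}.

\begin{observation}\label{obs-sphere}
It suffices to prove Theorem~\ref{thm-main} for hued triangulations.
\end{observation}
\begin{proof}
If $G$ is 2-connected, then glue two copies of $G$ along the outer cycle. This gives a triangulation with even degrees. Every 4-coloring of one copy extends to it by symmetry, and thus the two instances are equivalent.

In general, we treat each component separately. Each block is a near-Eulerian-triangulation and is 3-colorable. Hence, we can repeatedly discard the leaf blocks with no precolored vertex other than possibly their cut vertex. Afterwards, each block has at most $k$ vertices that are precolored or are cut vertices. We determine which of their colorings extend to the block, and combine the answers along the block tree.
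\end{proof}

Let $\TT$ be the triangular grid with vertex set $\{(x,y)\in\ZZ^2:x\equiv y\pmod 2\}$, where two vertices are adjacent if they differ by $(\pm2,0)$ or $(\pm1,\pm1)$. The \emph{hue} of $(x,y)$ is $x\bmod 3$, and its \emph{color} is its class modulo the subgroup generated by $(4,0)$ and $(2,2)$. The colors form a proper 4-coloring. We draw $\TT$ with equilateral faces. Then the reflections in the lines of $\TT$ preserve hues, and the rotation by $120^\circ$ around the origin preserves hues and permutes colors. A \emph{grid triangle} is a triangle in the plane whose sides lie on lines of $\TT$.

All homomorphisms are required to preserve hues. Given a hued triangulation $G$ and a precoloring $\varphi$ of $X\subseteq V(G)$, a \emph{solution} is a homomorphism $h:G\to\TT$ such that $h(v)$ has color $\varphi(v)$ for every $v\in X$. Clearly, a solution gives a 4-coloring extending $\varphi$. The converse is due to~\cite{DMSS}; we also need to bound the image.

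\begin{lemma}\label{lemma-range}
For every $k$, there exists a grid triangle $\Delta_k$ such that if $|X|\le k$ and $\varphi$ extends to a 4-coloring of $G$, then some solution maps $G$ into $\Delta_k$.
\end{lemma}
\begin{proof}
Each vertex of $\TT$ has exactly one neighbor for each combination of a different hue and a different color. Hence, given a 4-coloring of $G$, each walk in $G$ lifts uniquely to $\TT$ once its first vertex is lifted. The two common neighbors of the ends of an edge of $\TT$ have the third hue and the two remaining colors. Thus the boundaries of faces, and consequently all closed walks, lift to closed walks. This gives a solution.

Choose a solution $h$ whose image contains as few faces of $\TT$ as possible, counting only the images of the faces of $G$. Suppose that two $y$-coordinates in the image differ by at least $4(k+1)$. Then there exists an integer $b$ such that the image meets the lines $y=b$ and $y=b+4$, but no vertex of $h(X)$ is strictly between them. Let $p(y)=y$ for $y\le b+1$, $p(b+2)=b$, $p(b+3)=b+1$, and $p(y)=y-4$ for $y\ge b+4$. The map $(x,y)\mapsto(x,p(y))$ is a homomorphism from $\TT$ to itself and preserves the colors on $h(X)$. It identifies the two faces incident with any edge of the line $y=b+2$. Since the dual of $G$ is connected, the image of $h$ contains such a pair of faces, contradicting the choice of $h$.

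By rotational symmetry, the image has bounded width in the other two directions as well. The translations preserving both hues and colors form a lattice of finite index, and thus one of them moves the image into a fixed triangle.
\end{proof}

The faces of $\TT$ are \emph{chambers}, and $\HH$ denotes the dual of $\TT$. A \emph{rhombus} is the union of two adjacent chambers. We often use that in a rhombus, any two vertices of different hues are adjacent.

For a chamber $A$ and $i\in\ZZ_3$, let $As_i$ be the adjacent chamber that differs from $A$ in the vertex of hue $i$; the corresponding edge of $\HH$ has \emph{type} $i$. This defines an action of the group
$$F=\langle s_0,s_1,s_2\mid s_0^2=s_1^2=s_2^2=1\rangle.$$
A \emph{gallery} is a sequence of chambers in which consecutive terms are equal or adjacent. Its \emph{word} is the product in $F$ of the generators given by the types of the traversed edges. Two galleries with the same first term have the same word exactly when they are homotopic in the graph $\HH$. In particular, the word of a gallery inside a rhombus depends only on its ends.

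The six chambers around a vertex of hue $c$ form a cycle with word $r_c^{\pm1}$, where $r_c=(s_{c+1}s_{c+2})^3$. For $J\subseteq\ZZ_3$, let $F_J$ be the normal subgroup of $F$ generated by $\{r_c:c\in J\}$. Thus, the word of a gallery belongs to $F_J$ if and only if the gallery is closed and can be contracted in the plane without passing over any vertex of $\TT$ whose hue is outside of $J$.

\begin{observation}\label{obs-fold}
For every grid triangle $\Delta$, there exists a map $\kappa$ from all chambers to the chambers of $\Delta$ which is the identity on $\Delta$ and satisfies $\kappa(As_i)\in\{\kappa(A),\kappa(A)s_i\}$ for all $A$ and $i$. For every $J$, it maps galleries with word in $F_J$ to galleries with word in $F_J$.
\end{observation}
\begin{proof}
Repeated reflections in the sides of $\Delta$ tile the plane. Folding all tiles onto $\Delta$ is a homomorphism, and we let $\kappa$ be the induced map on chambers. It takes the cycle around a vertex of hue $c$ to a closed gallery whose chambers share a vertex of hue $c$. The word of this gallery is a power of $r_c$, which implies the last claim.
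\end{proof}

\section{Kempe changes around a slit}\label{sec-kempe}

Let $G$ be a hued triangulation. A \emph{corner} is a pair $(v,f)$, where $v$ is a vertex incident with a face $f$. The \emph{corner graph} $R$ has the corners as its vertices. For each edge $e=uv$ of $G$ with incident faces $f$ and $f'$, it has four edges:
\begin{itemize}
\item the \emph{sides} $(u,f)(v,f)$ and $(u,f')(v,f')$ of $e$, and
\item the \emph{darts} $(u,f)(u,f')$ and $(v,f)(v,f')$ of $e$, whose \emph{type} is the hue different from $\psi(u)$ and $\psi(v)$.
\end{itemize}
We draw $R$ on the sphere so that it meets $G$ only where a dart crosses its edge. Then $R$ has one face for each vertex, each edge, and each face of $G$.

A \emph{slit} is a non-empty subtree $Y$ of the dual of $G$. The edges of $G$ dual to those of $Y$ are \emph{open}, and the others are \emph{closed}. Let $R_Y$ be the connected plane graph obtained from $R$ by deleting the sides of the open edges. In $R_Y$, the faces corresponding to the vertices and edges of $Y$ merge into a single face. This face is bounded by a cycle $\partial Y$, which consists of the darts of the open edges and of some sides, and passes through all corners of the faces in $Y$.

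Throughout this section, fix a grid triangle $\Delta$, a set $J\subseteq\ZZ_3$, and corners $c_1,\ldots,c_k$ (not necessarily distinct). A \emph{$Y$-labeling} is a function $g$ assigning a chamber of $\Delta$ to each corner so that
\begin{itemize}
\item[(L1)] the ends of each side of a closed edge have the same label,
\item[(L2)] the labels of the ends of each dart of type $i$ are equal or are joined by an edge of type $i$, and
\item[(L3)] the word of the gallery $g(\partial Y)$ belongs to $F_J$.
\end{itemize}
By (L2), the labels of all corners at a vertex $v$ have the same vertex of hue $\psi(v)$, which we denote by $h_g(v)$. By (L1), $h_g$ maps closed edges to edges. A dart is \emph{active} if its ends have different labels. A labeling $g'$ is a \emph{simplification} of $g$ if $g'(c_i)=g(c_i)$ for $1\le i\le k$ and every dart active in $g'$ is active in $g$.

\begin{observation}\label{obs-grow}
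If $Y\subseteq Y'$ are slits, then every $Y$-labeling is a $Y'$-labeling. If a homomorphism $h$ maps $G$ into $\Delta$, then $g(v,f)=h(f)$ is a $Y$-labeling for every slit $Y$, and $h_g=h$.
\end{observation}
\begin{proof}
Adding a leaf to $Y$ replaces a side in $\partial Y$ by a path with labels $A,A',A',A',A$ for some chambers $A$ and $A'$. This does not change the word. The second claim is clear when $Y$ has just one vertex, and thus it follows from the first one.
\end{proof}

A \emph{bracketing} over a set $\Sigma$ is a finite sequence of elements of $\Sigma$ together with a non-crossing perfect matching of its terms. We write $\alpha\preceq\beta$ if $\alpha$ is obtained from $\beta$ by deleting some of the matched pairs. The pairs of a bracketing form an ordered labeled forest, and so the following is a special case of the tree theorem for ordered trees.

\begin{theorem}[Kruskal~\cite{Kruskal}]\label{thm-kruskal}
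If $\Sigma$ is finite, then every set of bracketings over $\Sigma$ has only finitely many $\preceq$-minimal elements.
\end{theorem}

We now come to the main lemma. Its point is that the condition (L3) survives the simplification.

\begin{lemma}\label{lemma-short}
There exists $K\ge 1$ depending only on $k$ and $\Delta$ such that every $Y$-labeling has a simplification which is a $Y$-labeling with at most $K$ active darts on $\partial Y$.
\end{lemma}
\begin{proof}
Let $[\xi,\rho]$ denote the unique chamber between the lines $y=\rho$ and $y=\rho+1$ whose vertices have $x$-coordinates $\xi-1$, $\xi$, and $\xi+1$. We call $\xi$ its \emph{column} and $\rho$ its \emph{row}. Each row induces a path in $\HH$, and the type of the edge between $[\xi,\rho]$ and $[\xi+1,\rho]$ does not depend on $\rho$. The remaining edges of $\HH$ join chambers in the same column and in consecutive rows. A dart is \emph{vertical} if a given labeling $g$ maps it to such an edge.

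We find a constant $K_0$ with the following property: If $\partial Y$ has more than $K_0$ vertical darts, then some simplification of $g$ is a $Y$-labeling with fewer active darts on $\partial Y$. This is sufficient. Indeed, after rotating $\TT$, at least a third of the active darts of $\partial Y$ are vertical. Hence, we can let $K$ be three times the maximum of $K_0$ over the three rotations of $\Delta$ and all choices of $J$, and iterate.

Let us first describe the structure of the Kempe chains. The \emph{row} of a corner is the row of its label. The corners at a vertex $v$ belong to the two rows that contain $h_g(v)$. If some of them belong to the upper one, then add a vertex inside the face of $R_Y$ corresponding to $v$, join it to all these corners, and assign the upper row to it. Let $R^+$ be the plane graph obtained by doing so for every $v$. A \emph{zone} is a component of the graph obtained from $R^+$ by deleting the vertical darts; all vertices of a zone have the same row. Let $\Theta$ be the simple graph on the zones, where two zones are adjacent if a vertical dart joins them.

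We claim that the connected graph $\Theta$ is a tree. Consider a face of $R^+$ other than the one bounded by $\partial Y$. There is a zone containing an end of every vertical dart in its boundary. For the faces corresponding to the faces and edges of $G$ this follows from (L1), and for the others we use the zone of the added vertex. Hence, the boundary projects to a closed walk in a star of $\Theta$, and uses each edge of $\Theta$ an even number of times. These boundaries generate the cycle space of $R^+$, and thus every cycle of $R^+$ has the same property. A cycle in $\Theta$ would lift to a cycle in $R^+$ violating it.

Consequently, the darts projecting to one edge of $\Theta$ form a minimal edge cut of $R^+$, i.e., a cycle in its dual. The facial cycle $\partial Y$ therefore contains none or two of them. Choose a corner $c_0$ on $\partial Y$. Starting in $c_0$, the cycle $\partial Y$ projects to a closed walk in $\Theta$ that traverses each edge at most once in each direction. For $i=0,\ldots,k$, attach a pendant edge $e_i$ to the zone containing $c_i$. By inserting detours, extend the walk to a tour of the resulting tree that traverses each edge exactly once in each direction. For each step of the tour, record
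\begin{itemize}
\item the pair $(i,g(c_i))$ if the step traverses $e_i$, and
\item otherwise, the row that it leaves, the row that it enters, whether it comes from a dart of $\partial Y$, and if so, the column of the labels of this dart.
\end{itemize}
Matching the two traversals of each edge gives a bracketing, which we call a \emph{code} of $g$. Since all labels are in $\Delta$, the records belong to a finite set depending only on $k$ and $\Delta$.

Consider the set of all codes arising for the given $k$, $\Delta$, and $J$ from any triangulations, slits, corners, and labelings. By Theorem~\ref{thm-kruskal}, its minimal elements have length at most some $K_0$.

Suppose that $\partial Y$ has more than $K_0$ vertical darts, and let $\beta$ be a code of $g$. Choose a minimal code $\alpha\preceq\beta$, and let it come from a $Y_\alpha$-labeling $g_\alpha$ of some triangulation. Say that an edge of our tree is \emph{kept} if its pair is retained in a fixed occurrence of $\alpha$ in $\beta$. The edges $e_0,\ldots,e_k$ are kept. Contracting all edges that are not kept turns our tree into the tree of $g_\alpha$, and thus maps each zone of $g$ to a zone of $g_\alpha$. Let the row of this image be the \emph{new row} of the zone. Since the records agree, the new row equals the old one for both ends of each kept edge of $\Theta$, and for the zones containing $c_0,\ldots,c_k$. The two ends of any other edge of $\Theta$ have the same new row.

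Define $g'$ by keeping the column of each label and replacing its row by the new row of its zone. Then $g'(c_i)=g(c_i)$ for all $i$. Within a zone, equal labels stay equal, and adjacent labels stay adjacent by an edge of the same type. A vertical dart retains its labels if it projects to a kept edge, and becomes inactive otherwise. Hence, $g'$ satisfies (L1) and (L2) and has no new active darts. Since $\alpha$ has length at most $K_0$, some dart of $\partial Y$ becomes inactive.

The closed galleries $g'(\partial Y)$ and $g_\alpha(\partial Y_\alpha)$ start in the same chamber, and they use the same edges of $\HH$ between different rows in the same order and directions. Since each row is a path, they are homotopic. As $g_\alpha$ satisfies (L3), so does $g'$. Finally, we move the labels back into $\Delta$ by composing $g'$ with the map from Observation~\ref{obs-fold}.
\end{proof}

Let us remark that replacing the rows shifts each vertex $h_g(v)$ vertically by an even distance. Its color is thus either preserved or exchanged for the other color of its horizontal line, as in a Kempe change.

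Next, we let a slit grow in many directions at once. A \emph{track} for a slit $Y$ is a set of faces of $G$ which is connected in the dual, is disjoint from $Y$, and contains a face adjacent to a face in $Y$. A \emph{branch} in the track is either empty, or consists of a tree of the dual on a subset of the track and one edge attaching it to $Y$. The \emph{corners of the branch} are the corners of its faces in the track and the ends of the darts of its edges. After the branch is added to the slit, they form a path in the boundary cycle. The darts in this path are exactly those of the edges of the branch.

\begin{corollary}\label{cor-clear}
Let $g$ be a $Y$-labeling, and consider $K+1$ pairwise disjoint tracks for $Y$. There exist a slit $Y'$, obtained from $Y$ by adding one branch in each track, and a $Y'$-labeling which is a simplification of $g$, such that
\begin{itemize}
\item[\textnormal{(a)}] for each branch, the labels of its corners lie in a rhombus, and
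\item[\textnormal{(b)}] some branch spans its track and all its corners have the same label.
\end{itemize}
\end{corollary}
\begin{proof}
Start with empty branches. As long as some branch does not span its track and none of its edges has an active dart, add one edge to it using Observation~\ref{obs-grow}, and then apply Lemma~\ref{lemma-short}. Inactive darts never become active. Hence, in each branch only the two darts of the most recently added edge can be active. They have the same type, which gives (a). At the end, the open edges have at most $K$ active darts. Thus some branch has none, and it spans its track since the process stopped.
\end{proof}

\section{Recoloring a large grid}\label{sec-flat}

In this section, distances in the plane are measured in the maximum norm, and a subset of $\ZZ^2$ is \emph{connected} if it is non-empty and connected in the square grid. We reserve the square $O=[0,10]\times[-15,-5]\subseteq\ZZ^2$ as the place where the algorithm will modify the graph.

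Let $G$ be a hued triangulation and let $X\subseteq V(G)$. Given a function $\pi:V(G)\to\{-N,\ldots,N\}^2\cup\{\infty\}$ and a set $B\subseteq\ZZ^2$, let $V_B=\pi^{-1}(B)$, and let $\Phi(B)$ be the set of faces incident with a vertex of $V_B$. We say that $\pi$ is a \emph{chart of radius $N$} if
\begin{itemize}
\item[(C1)] $\pi^{-1}(\infty)$ contains $X$, induces a non-empty connected subgraph, and its neighbors outside of it are mapped to the boundary of $[-N,N]^2$;
\item[(C2)] adjacent vertices with finite images are mapped to points at distance at most one, unless both are mapped to $O$;
\item[(C3)] for each connected set $B\subseteq[-N,N]^2\setminus O$, the graph $G[V_B]$ is non-empty and connected; and
\item[(C4)] each cycle of length at most four which is mapped into $[-N,N]^2\setminus O$ and uses only two hues bounds a disk consisting of the four faces around a vertex of degree four.
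\end{itemize}
For $B$ as in (C3), the set $\Phi(B)$ is connected in the dual. For $J\subseteq\ZZ_3$ and a positive integer $w$, the chart is \emph{$(J,w)$-uniform} if
\begin{itemize}
\item[(C5)] every vertex with finite image and with hue not in $J$ has degree at most four, and
\item[(C6)] for each $c\in J$ and each square $B\subseteq[-N,N]^2\setminus O$ of $w\times w$ points, $V_B$ contains a vertex of hue $c$ and degree at least six.
\end{itemize}

We first show that a uniform chart can absorb any word from $F_J$, as long as its letters arrive far apart.

\begin{lemma}\label{lemma-fill}
For all positive integers $n$ and $w$, there exists an integer $D\ge20$ such that the following holds with $m=(n+1)D$. Let $M=[a-m,a]\times[b,b+m]$ be a square in the interior of a $(J,w)$-uniform chart, disjoint from $O$. Let $A_0,\ldots,A_n$ be a gallery with word in $F_J$. Then there exists a homomorphism $h_M:G[V_M]\to\TT$ such that
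\begin{itemize}
\item $h_M(v)\in A_0$ if $\pi(v)$ is on the left, top, or bottom side of $M$, and
\item $h_M(v)\in A_t$ if $\pi(v)=(a,y)$ and $b+tD\le y<b+(t+1)D$, for $0\le t\le n$.
\end{itemize}
\end{lemma}
\begin{proof}
There are only finitely many choices of $J$ and of the types of the steps of the gallery. Hence, it suffices to show that for each of them, every sufficiently large $D$ works.

We start by drawing the dual of a van Kampen diagram in the square $[0,n+1]^2$. Write the word of the gallery as a product of factors $\omega r_c^{\pm1}\omega^{-1}$ with $c\in J$. For each factor, draw a point, called a \emph{node}, from which six curves of types alternating between $c+1$ and $c+2$ run to the right. Surround it by nested curves, one for each letter of $\omega$, with both ends also running to the right. Place these drawings one above another.

Any two expressions for an element of $F$ are related by insertions and deletions of squares of the generators. Thus, further to the right we can create and join pairs of neighboring curves of the same type, until there remains just one curve for each $t$ such that $A_{t-1}\neq A_t$, having the type of this step. Let it end at $(n+1,t)$. The curves are disjoint except at the nodes. Since $r_c$ fixes every chamber, we can label the regions by chambers so that the region along the left side gets $A_0$ and crossing a curve of type $i$ changes $A$ to $As_i$.

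We can assume that the curves are polygonal, and that near each node they form six segments at equal angles, one of them pointing to the right. We can also assume that $1$ and the two coordinates of each node are linearly independent over the rationals. Scale the drawing by $D$ and place it on $M$. Give each point of $M$ the label of its region. A point on a curve gets either of the two neighboring labels, with $A_t$ chosen at $(a,b+tD)$.

Let $\ell=w+10$. If $D$ is large, then the balls of radius $\ell+15$ around the nodes are disjoint, lie inside $M$, and meet the curves only in the six segments. Moreover, any two points of $M$ at distance one, both at distance greater than three from the nodes, have equal or adjacent labels. For each $v\in V_M$ such that $\pi(v)$ is at distance greater than $\ell-1$ from all nodes, let $h_M(v)$ be the vertex of hue $\psi(v)$ in the label of $\pi(v)$. This is a homomorphism with the required values on the sides of $M$.

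It remains to extend $h_M$ to the ball of radius $\ell$ around each node $p$. The labels around $p$ are the six chambers containing a vertex $q$ of some hue $c\in J$. Number the sectors at $p$ by $0,\ldots,5$ counterclockwise from the segment pointing to the right. Denote the neighbors of $q$ by $q_j$, with indices modulo $6$, so that the sector $j$ has label $qq_jq_{j+1}$. We map all vertices of hue $c$ in the ball to $q$.

Let $Q$ be the bipartite subgraph of $G$ induced by the remaining vertices mapped into the ball. A vertex $v$ of $Q$ is \emph{outer} if $\pi(v)$ is at distance greater than $w+2$ from $p$, and it is a \emph{frame} vertex if this distance is greater than $\ell-1$. Deleting all vertices of one hue from a hued triangulation leaves a connected graph. Hence, every component of $Q$ contains a frame vertex.

By (C6), there is a vertex $z$ of hue $c$ and degree at least six with $\pi(z)$ within distance $w+1$ of $p$. We next construct an antisymmetric integer function $\eta$ on the directed edges of $G$ that counts the winding around $z$. Let $p'=p+(\ell+10,0)$. For an edge $uv$ of $G[V_M]$, let $\eta(uv)$ initially be $1$ if the segment from $\pi(u)$ to $\pi(v)$ crosses the segment $pp'$ upwards, and $-1$ if it crosses it downwards. In all other cases, let $\eta(uv)=0$.

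The sum of $\eta$ around a face is zero unless the images of its vertices surround $p$ or $p'$. Such faces belong to $\Phi(B)$ or $\Phi(B')$, where $B$ consists of the points within distance $w+1$ of $p$, and $B'$ of the points within distance one of $p'$. Both sets of faces are connected in the dual. By changing $\eta$ along dual paths inside them, we can thus achieve that the sum is zero around all faces except for one face $f$ incident with $z$ and one face $f'\in\Phi(B')$. This does not affect the edges between vertices mapped to distance greater than $w+2$ and at most $\ell$ from $p$.

The sums around $f$ and $f'$ are $\mu$ and $-\mu$ for some integer $\mu$, and so $\eta(C)\in\{0,\pm\mu\}$ for every cycle $C$. The points at distance greater than $\ell-1$ and at most $\ell$ from $p$ form a cycle $U$ of the square grid, and $pp'$ crosses exactly one of its edges. By (C3), some closed walk in $G$ follows $U$ and has sum $1$. Therefore $|\mu|=1$. If $C$ is a cycle of length at most four in $Q$, then the disk given by (C4) contains neither $f$ nor $f'$, and $\eta(C)=0$. It follows that
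\begin{equation}\label{eq-cycle}
|C|-6\eta(C)\ge0\quad\text{for every closed walk $C$ in $Q$.}
\end{equation}

For an outer vertex $v$ with $\pi(v)$ in the sector $j$, choose $\theta_0(v)\in\{j,j+1\}$ so that $q_{\theta_0(v)}$ has hue $\psi(v)$. For an edge $uv$ between outer vertices, the number $\theta_0(v)-\theta_0(u)+6\eta(uv)$ is odd and has absolute value at most two, and thus it is $\pm1$. We claim that
\begin{equation}\label{eq-path}
\theta_0(v)\le\theta_0(u)+|P|-6\eta(P)
\end{equation}
for every walk $P$ in $Q$ from a frame vertex $u$ to a frame vertex $v$. By (\ref{eq-cycle}), and by splitting $P$ at the frame vertices, we can assume that $P$ is a path with no inner frame vertex. If all its vertices are outer, then we just sum over its edges. Otherwise $|P|\ge14$. By (C3), $u$ and $v$ are joined by a path in $G[V_U]$ on whose edges $\eta$ is zero. This path forms a cycle with $P$, and so $|\eta(P)|\le1$. Hence $\theta_0(v)-\theta_0(u)+6\eta(P)\le12<|P|$, which proves (\ref{eq-path}).

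For $v\in V(Q)$, let $\theta(v)$ be the minimum of $\theta_0(u)+|P|-6\eta(P)$ over all walks $P$ in $Q$ from a frame vertex $u$ to $v$. The minimum exists by (\ref{eq-cycle}), and $\theta=\theta_0$ on the frame by (\ref{eq-path}). By parity, $q_{\theta(v)}$ has hue $\psi(v)$. For every edge $uv$ of $Q$, the number $\theta(v)-\theta(u)+6\eta(uv)$ is odd and has absolute value at most one, and thus $q_{\theta(u)}$ and $q_{\theta(v)}$ are adjacent. Therefore, $h_M(v)=q_{\theta(v)}$ is the desired extension.
\end{proof}

We can now combine this with the results of Section~\ref{sec-kempe}. Corollary~\ref{cor-clear} is applied twice. The first application clears a large rectangle of active darts. The second one clears a path that leaves this rectangle, goes around the first slit, and returns to the rectangle.

\begin{theorem}\label{thm-flat}
For all positive integers $k$ and $w$, there exists $N=N(k,w)\ge w$ such that the following holds. Let $G$ be a hued triangulation and $\varphi$ a precoloring of a set $X$ of at most $k$ vertices, and suppose that there is a $(J,w)$-uniform chart of radius $N$ for some $J$. If $\varphi$ extends to a 4-coloring of $G$, then some solution maps $V_O$ into a single chamber.
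\end{theorem}
\begin{proof}
Let $K$ be the constant from Lemma~\ref{lemma-short} for $k$ and $\Delta=\Delta_k$, and let $n=K+1$. Let $D$ and $m$ be as in Lemma~\ref{lemma-fill}, where we can take $D\ge w$. Let $L=2m$ and $N=5(n+2)L$. Choose the corners $c_1,\ldots,c_k$ so that they include a corner at each vertex of $X$. We start with the labeling given by Lemma~\ref{lemma-range} and Observation~\ref{obs-grow}. All later labelings $g$ are its simplifications, and thus $h_g$ has the prescribed colors on $X$.

To \emph{link} a slit to a set $\Phi(Z)$ disjoint from it \emph{through} a segment $I$, we take a shortest dual path in $\Phi(I)$ from the slit to $\Phi(Z)$ and add it to the slit, except for its last face. This makes $\Phi(Z)$ a track.

\medskip\noindent\emph{Clearing a rectangle.}
Let
$$B=[0,5(n+1)L]\times\{0\}\quad\text{and}\quad Z_j=[(5j-1)L,(5j+1)L]\times[4,L]$$
for $j=1,\ldots,n$. Take a slit spanning $\Phi(B)$, link it to each $\Phi(Z_j)$ through $\{5jL\}\times[0,4]$, and apply Corollary~\ref{cor-clear}. Let $j_0$ be the index of the branch from (b). All corners of this branch have the same label, and so we can remove it from the slit without violating (L1) or (L3).

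Let $Z=Z_{j_0}$ and $a=5j_0L$. All darts at the vertices of $V_Z$ are now inactive, and they stay inactive. Hence, from now on all corners at such a vertex have the same label, which we call the label of the vertex.

\medskip\noindent\emph{Clearing a path around the slit.}
Let $\delta$ denote the distance from the set
$$B\cup\bigcup_{j\neq j_0}[(5j-1)L,(5j+1)L]\times[0,L].$$
The teeth of this comb are at least $3L$ apart and $nD<L$. Thus, for $t=1,\ldots,n$, the points with $\delta=tD$ form a cycle $C_t$ of the square grid. Note that $\delta(x,y)=y$ on $[a-L,a+L]\times[0,L]$, and $\delta\le15$ on $O$. Let $P_t$ be the path obtained from $C_t$ by deleting the points $(x,tD)$ with $a-m-4<x<a-4$.

Extend the slit so that it also spans $\Phi(\{a-8\}\times[0,nD])$, and link it to each $\Phi(P_t)$ through $[a-8,a-4]\times\{tD\}$. Let $Y$ be the resulting slit. Observe that
\begin{itemize}
\item[$(\star)$] each vertex of a face in $Y$ is mapped to a point with $\delta\le3$ or to a point of $[a-9,a-3]\times[0,nD+1]$.
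\end{itemize}
Apply Corollary~\ref{cor-clear} to the tracks $\Phi(P_1),\ldots,\Phi(P_n)$. Let $Y'$ and $g$ be the resulting slit and labeling, and let $i$ be the index of the branch from (b). By (a), $g$ maps the ends of every edge of $R_Y$ to equal or adjacent chambers, and $h_g$ maps every edge closed in $Y$ to an edge.

Let
$$M=[a-m,a]\times[iD,iD+m]\quad\text{and}\quad\Omega=M\cup\{p\in\ZZ^2:\delta(p)\le iD\}.$$
Let $\Lambda$ be the cycle that starts in $(a,iD)$, follows the right, top, and left sides of $M$, and returns along $C_i$ avoiding the bottom side of $M$. Every point of $\Omega$ at distance one from the complement of $\Omega$ lies on $\Lambda$. By $(\star)$, the vertices of the faces in $Y$ belong to $V_{\Omega\setminus\Lambda}$.

\medskip\noindent\emph{The labels along $\Lambda$.}
For $t=0,\ldots,n$, let
$$I_t=\{a\}\times[(i+t)D+2,(i+t+1)D-2].$$
No vertex of $V_{I_t}$ is incident with an edge open in $Y'$. By (L1) and (C3), all these vertices have the same label $A_t$. For $t=1,\ldots,n$, let
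$$E_t=[a-1,a+1]\times[(i+t)D-2,(i+t)D+2].$$
The graph $G[V_{E_t}]$ is connected and all its open edges belong to one branch. By (a), the labels of its vertices lie in a rhombus. These labels include $A_{t-1}$ and $A_t$, and so $A_0,\ldots,A_n$ is a gallery.

Let $\Lambda'$ be the part of $\Lambda$ that starts with $I_n$, continues along the top side of $M$, and ends with $I_0$. We have $\Lambda'\subseteq Z\cup P_i$, and thus at each vertex of $V_{\Lambda'}$ all corners have the same label. The open edges of $G[V_{\Lambda'}]$ belong to the branch $i$. By (b), all vertices of $V_{\Lambda'}$ have the same label, which is $A_n=A_0$.

Take a closed walk in $G[V_\Lambda]$ that follows $\Lambda$ once. Replacing its edges by their sides and inserting darts at its vertices gives a closed walk $W$ in $R_Y$. By the preceding paragraphs, $g(W)$ has the same word as $A_0,\ldots,A_n$. We claim that this word belongs to $F_J$.

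The walk $W$ is disjoint from a spanning tree of $G[\pi^{-1}(\infty)]$, whose complement in the sphere is simply connected. Therefore, $W$ is homotopic in $R_Y$ to a product of conjugates of boundaries of faces and their reversals, where none of these faces corresponds to a vertex mapped to $\infty$. It suffices to check the words of these boundaries.
\begin{itemize}
\item If the face corresponds to an edge or a face of $G$, then its labels lie in a rhombus by (L1), (L2), and (a). Its word is trivial.
\item The cycle $\partial Y$ is obtained from $\partial Y'$ by replacing the path around each non-empty branch by one side. By (a), this does not change the word, which belongs to $F_J$ by (L3).
\item If the face corresponds to a vertex $v$ with $\pi(v)\ne\infty$, then we get a closed gallery with $\deg v$ steps on the six chambers around $h_g(v)$. Its word is a power of $r_{\psi(v)}$. If $\psi(v)\notin J$, then the word is trivial, since $\deg v\le4$ by (C5).
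\end{itemize}
This proves the claim.

\medskip\noindent\emph{The new solution.}
Let $h_M$ be given by Lemma~\ref{lemma-fill} for the gallery $A_0,\ldots,A_n$. Let $h=h_M$ on $V_M$, let $h$ map each $v\in V_{\Omega\setminus M}$ to the vertex of $A_0$ of hue $\psi(v)$, and let $h=h_g$ elsewhere. The points of $M$ at distance one from $\Omega\setminus M$ are those of the bottom side and the two points $(a-m,iD+1)$ and $(a,iD+1)$. There $h_M$ takes values in $A_0$, and so $h$ is a homomorphism on $G[V_\Omega]$.

Consider an edge $uv$ with $v\notin V_\Omega$. This edge is closed in $Y$, and thus $h_g(u)$ is adjacent to $h_g(v)=h(v)$. Suppose that $h(u)\neq h_g(u)$. Then $\pi(u)$ lies on $\Lambda$, but not on $\Lambda'$ or on any of the segments $I_t$. Hence, $\pi(u)=(a,y)$ with $|y-(i+t)D|\le1$ for some $t\in\{1,\ldots,n\}$. It follows that $h(u)\in A_{t-1}\cup A_t$ and $v\in V_{E_t}$. Thus $h(u)$ and $h(v)$ lie in a common rhombus, and they are adjacent.

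Since $X$ is disjoint from $V_\Omega$, we conclude that $h$ is a solution. It maps $V_O\subseteq V_{\Omega\setminus M}$ into $A_0$.
\end{proof}

\section{The algorithm}\label{sec-alg}

The condition (C4) is enforced by a simple reduction. Let $C$ be a cycle of length two or four using only two hues, and suppose that $C$ bounds an open disk containing no vertex of $X$. If $|C|=2$, then delete the interior of the disk and identify the two edges of $C$. If $|C|=4$ and the disk contains at least two vertices, then replace its interior by one vertex of degree four. We call both operations \emph{cleaning}. Each of them results in a hued triangulation with fewer vertices.

\begin{observation}\label{obs-clean}
Cleaning does not affect the existence of a solution.
\end{observation}
\begin{proof}
The subgraph of $\TT$ induced by two hues has girth six. Hence, a solution maps $C$ to a path of length at most two in this subgraph, and such a path lies in a rhombus. Any hued graph drawn in the disk can be mapped into this rhombus so that the images on $C$ are preserved.
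\end{proof}

Let $\Gamma_t$ be the graph obtained from the $t\times t$ grid by adding the diagonal $(x+1,y)(x,y+1)$ to each square and joining the corner $(t,t)$ to all other boundary vertices. We use the following form of the grid theorem.

\begin{theorem}[{Fomin, Golovach and Thilikos~\cite{FGT}; see~\cite[Section 7.7]{book} for the algorithm}]\label{thm-grid}
There is a polynomial-time algorithm that, given a connected planar graph $G$ and an integer $t$, returns either a tree decomposition of $G$ of width $O(t)$, or a set of edges whose contraction turns $G$ into $\Gamma_t$, up to loops and parallel edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Observation~\ref{obs-sphere}, we can assume that $G$ is a hued triangulation, and we can take $k\ge1$. Let $w_0=1$ and $w_{j+1}=2N(k,w_j)+1$ for $j=0,\ldots,3$, and let $t=(k+1)w_4+2$.

Perform cleaning as long as possible, and then apply Theorem~\ref{thm-grid}. If we get a tree decomposition, then its width is bounded in terms of $k$, and the standard dynamic programming solves the problem in linear time. Suppose that we get a contraction to $\Gamma_t$. We are going to find an equivalent instance with fewer vertices.

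Some $w_4\times w_4$ square avoids the boundary of $\Gamma_t$ and the image of $X$. For any square, consider the set of hues of the vertices of degree at least six that are contracted into it. Whenever the current square has side $w_{j+1}$ and contains a square of side $w_j$ for which this set is smaller, pass to the smaller square. This happens at most three times. We end up with a square of side $w_{j+1}$, where $0\le j\le3$, that has the same set $J$ as all its subsquares of side $w_j$.

Translate this square so that it is centered at the origin, and map all vertices contracted outside of it to $\infty$. The resulting function $\pi$ satisfies (C1)--(C3), (C5), and (C6). By (C1), each cycle mapped into the square bounds an open disk disjoint from $X$. Since no cleaning is possible, (C4) holds, and there are no parallel edges between the vertices mapped into the square. Hence, $\pi$ is a $(J,w_j)$-uniform chart of radius $N(k,w_j)$.

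Choose a face with a vertex mapped to the center of $O$, and let $x$ be a vertex of this face. If $J\neq\ZZ_3$, then choose $x$ so that $\psi(x)\notin J$; in this case $\deg x\le4$. Let $xy$ be any edge at $x$, and let $xyu$ and $xyv$ be the incident faces. The vertices $u$ and $v$ have the same hue, and they are distinct as there are no parallel edges. The vertices $x$, $y$, $u$, $v$ and all their neighbors belong to $V_O$. Let $G'$ be the hued triangulation obtained by deleting $xy$ and identifying the path $xuy$ with the path $xvy$.

If $\varphi$ extends to a 4-coloring of $G$, then the solution from Theorem~\ref{thm-flat} gives $u$ and $v$ the same image, and thus it yields a solution for $G'$. Conversely, suppose that $\varphi$ extends to a 4-coloring of $G'$.
\begin{itemize}
\item If $J\neq\ZZ_3$, then we obtain a 4-coloring of $G-x$ in which $u$ and $v$ have the same color. At most three colors appear on the neighbors of $x$, and so we can color $x$ as well.
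\item If $J=\ZZ_3$, then $\pi$ induces a $(J,w_j)$-uniform chart for $G'$, with the new vertex mapped to $\pi(u)$. Indeed, (C5) is vacuous, and the other conditions are not affected by changes at vertices that belong to $V_O$ together with all their neighbors. By Theorem~\ref{thm-flat}, some solution for $G'$ maps $V_O$ into a single chamber. It maps $x$ and $y$ to adjacent vertices, and thus it yields a solution for $G$.
\end{itemize}
Hence, we can replace $G$ by $G'$ and repeat. There are at most $|V(G)|$ iterations, and each of them takes time bounded by a polynomial whose degree does not depend on $k$.
\end{proof}

\section{What about other surfaces?}\label{sec-surf}

Conjecture~\ref{conj-main} was proposed as the disk case of the problem of deciding 4-colorability of Eulerian triangulations of a fixed surface. We do not settle this more general problem. The recoloring in Section~\ref{sec-flat} takes place inside a disk, and the main obstacle seems to be Lemma~\ref{lemma-short}. On other surfaces, and also in the presence of vertices of odd degree, a 4-coloring lifts to $\TT$ only on a covering space, and the image of the lift can be unbounded. The records in the codes then no longer come from a finite set, and Theorem~\ref{thm-kruskal} does not apply.

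Even in the plane, it would be interesting to have an explicit bound in Lemma~\ref{lemma-short}. It is the only step of the proof that does not provide one, and we do not know how fast the least possible value of $K$ grows with $k$.

\end{document}
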